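\documentclass[a4paper,10pt]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\es}[1]{e^{\star #1}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[On the formation of shocks: a short proof]{On the formation of shocks in quasi-linear hyperbolic systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~John showed that small, compactly supported solutions of strictly hyperbolic, genuinely non-linear systems in one space dimension break down in finite time. D.~Christodoulou and D.~R.~Perez proved that an inverse density of characteristics vanishes at that time, while the first and second order quantities adapted to the characteristics stay bounded. We give a short proof of their theorem in full. The first order bounds and the lifespan come from a classical interaction estimate and one application of Gronwall's inequality. The second order bounds come from differentiating one identity in a small triangle just before the shock. The smallness required of the data depends only on their $C^1$-norm.
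\end{abstract}

\maketitle

\section{Introduction}

Small disturbances of a constant state steepen when they are governed by a strictly hyperbolic, genuinely non-linear system in one space dimension. John \cite{Joh74} proved that, for compactly supported data, a first derivative becomes infinite in finite time, and H\"ormander \cite{Hor87,Hor97} determined the asymptotics of that time. Christodoulou and Perez \cite[Theorem~1]{CP16} described the breakdown. The characteristics of one family become infinitely dense, but the singular derivative stays bounded once it is multiplied by their inverse density, and so do suitable derivatives of second order. The aim of this paper is a short proof of that theorem.

The method of \cite{CP16} has since been applied to elastic waves by An, Chen and Yin \cite{ACY20}. Regularity of higher order in characteristic coordinates, in the spirit of Alinhac's geometric blow-up \cite{Ali95}, is known under other hypotheses. Ding and Yin \cite{DY22} obtain it for smooth small data satisfying a generic non-degeneracy condition, and Anderson, Chaturvedi and Graham \cite{ACG25} for smooth perturbations of a simple wave. The theorem considered here assumes no non-degeneracy of the data and only finite regularity.

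For the first order quantities, \cite{CP16} follows John in estimating four coupled suprema, first before and then after the waves have separated. We start instead from Glimm's interaction estimate \cite{Gli65}, whose version for classical solutions is due to Schatzman \cite{Sch85} and Zhou \cite{Zho04}, and reprove it in a few lines. It holds on the whole interval of existence and reduces the problem to a linear system of two ordinary differential equations along each characteristic. This use of the estimate is not new: Dai \cite{Dai08} combined it with characteristic coordinates to obtain first order bounds and the lifespan for a wider class of systems. The wave decomposition is John's, and its formulation by differential forms is found in \cite{Hor97}. What we add at this stage is a weighted Gronwall estimate which treats all characteristics and all times alike.

The main simplification concerns the second order. In \cite{CP16} the estimates are propagated across each characteristic strip from its lateral boundary. The boundary values are in turn affected by the other strips, so one first needs a lower bound for the inverse density near their edges, and estimates for Euclidean second derivatives in an auxiliary region. We avoid these steps by observing that boundedness is in question only just before the final time. The backward domain of dependence of a point is then a small triangle, which meets at most one strip. In this triangle we differentiate in bi-characteristic coordinates, as is done in \cite{CP16}. All the equations there are linear in the two quantities attached to the singular family, and this fact replaces the explicit computation of the second order equations.

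Section~\ref{sec:prelim} sets up the problem, states the theorem and recalls the local existence theory, which is the only result on hyperbolic systems that we quote. Section~\ref{sec:first} treats the first order quantities and the time of shock, and Section~\ref{sec:second} the second order quantities. The application to non-linear crystals in \cite{CP16} is unaffected, and we do not repeat it.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Cauchy problem and genuine non-linearity}\label{sub:cauchy}

Let $N,K\ge1$ be integers and let $U\subset\R^N$ be an open neighbourhood of $0$. Let $a\in C^{\max\{2,K\}}(U;\R^{N\times N})$ have real eigenvalues $\lambda_N<\dots<\lambda_1$. We write $B_r$ for the open ball of radius $r$ about $0$, and fix $\delta>0$ such that $B_{2\delta}\subset U$ and
\[
 \sigma=\min_{k<l}\Bigl(\inf_{B_{2\delta}}\lambda_k-\sup_{B_{2\delta}}\lambda_l\Bigr)>0 .
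\]
(If $N=1$, put $\sigma=1$.) Let $\Lambda=\max_k\sup_{B_\delta}|\lambda_k|$.

Let $e_1,\dots,e_N$ be corresponding eigenvectors on $B_{2\delta}$, of class $C^{\max\{2,K\}}$, and let $\es1,\dots,\es N$ be the dual $1$-forms. As in \cite{CP16}, one may take the $e_i$ of unit length for a scalar product in which the $e_i(0)$ are orthonormal; the normalisation plays no role below. Put $c^i_{ik}=d\lambda_i(e_k)$. We assume genuine non-linearity, with the signs of the $e_i$ chosen so that
\[
 c^i_{ii}<0\quad\text{on }B_{2\delta},\qquad\text{and we set}\qquad \kappa_i=|c^i_{ii}(0)| .
\]

Let $f_0\in C^K(\R;B_\delta)$ be non-zero and supported in $I_0=[-1,1]$. For small $\vartheta>0$, let $u\in C^K(\R\times[0,t_\star);B_\delta)$ be the solution of
\begin{equation}\label{eq:cp}
 \partial_tu+a(u)\partial_xu=0,\qquad u(\cdot,0)=f=\vartheta f_0,
\end{equation}
with $t_\star\le\infty$ maximal.

\subsection{Characteristics and characteristic coordinates}

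The $i$th characteristic $\mathcal C_i(z)$ is the integral curve $t\mapsto(X_i(z,t),t)$ of
\[
 L_i=\partial_t+\lambda_i(u)\partial_x
\]
with $X_i(z,0)=z$. The flow $X_i$ is $C^K$, and the inverse density of characteristics $\rho_i=\partial_zX_i$ solves the variational equation
\begin{equation}\label{eq:var}
 L_i\rho_i=\rho_i\,\partial_x\bigl(\lambda_i(u)\bigr),\qquad \rho_i|_{t=0}=1 .
\end{equation}
Hence $\rho_i>0$ for $t<t_\star$, and $(x,t)=(X_i(z_i,s_i),s_i)$ defines coordinates $(z_i,s_i)$ on $\R\times[0,t_\star)$, with
\[
 \partial_{s_i}=L_i,\qquad \partial_{z_i}=\rho_i\partial_x,\qquad \rho_i\,dz_i=dx-\lambda_i\,dt .
\]
The $i$th characteristic strip is $\mathcal R_i=\{z_i\in I_0\}$. For $k<l$ we have
\begin{equation}\label{eq:sep}
 X_k(-1,t)-X_l(1,t)\ge\sigma t-2 ,
\end{equation}
so the strips are pairwise disjoint for $t>t_0=2/\sigma$.

\subsection{Bi-characteristic coordinates}

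For $i\ne j$, the forms $dz_i$ and $dz_j$ are independent, so $(y_i,y_j)=(z_i,z_j)$ are coordinates as well. Their coordinate vector fields satisfy
\begin{equation}\label{eq:bichar}
 \partial_{y_i}=\frac{\rho_i}{\lambda_j-\lambda_i}L_j,\qquad
 \partial_{y_j}=\frac{\rho_j}{\lambda_i-\lambda_j}L_i,\qquad
 \partial_{z_i}=\partial_{y_i}+\frac{\rho_i}{\rho_j}\partial_{y_j}.
\end{equation}
In particular $z_j$ is strictly monotone along an $i$th characteristic, and $dt=\rho_j\,dz_j/(\lambda_i-\lambda_j)$ there.

\subsection{Statement of results}

The first order quantities are $\rho_i$ and
\[
 w^i=\es i(u)\,\partial_xu,\qquad v^i=\es i(u)\,\partial_{z_i}u=\rho_iw^i .
\]
When $\rho_i$ or $v^i$ carries arguments, these are the coordinates $(z_i,s_i)$. We write $w^i_0(z)=w^i(z,0)=v^i(z,0)$ and $W_0^+=\max_i\sup_zw^i_0(z)$. For $K\ge2$ and $j\ne i$, the second order quantities are
\[
 \mu_i=\partial_{z_i}\rho_i,\qquad \nu^i=\partial_{z_i}v^i,\qquad
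 {}^{(i)}\tau_j=\partial_{y_j}\rho_j,\qquad {}^{(i)}\omega^j=\partial_{y_j}v^j ,
\]
the last two being taken in the coordinates $(y_i,y_j)$.

\begin{theorem}\label{thm:main}
In the setting of Subsection~\ref{sub:cauchy}, let $\varepsilon\in(0,\frac1{100})$. There is a $\vartheta_0>0$, depending only on $a$, $\delta$, $\varepsilon$ and an upper bound for $\sup|f_0'|$, such that the following holds whenever $0<\vartheta<\vartheta_0$.
\begin{enumerate}
\item For each $i$, the functions $\rho_i$ and $v^i$ are bounded on $\R\times[0,t_\star)$, the function $\rho_i$ is positive there, and $w^i$ is bounded outside $\mathcal R_i$.
\item The final time satisfies
\[
 \min_i\frac1{(1+\varepsilon)^3\kappa_iW_0^+}\le t_\star\le\max_i\frac1{(1-\varepsilon)^4\kappa_iW_0^+},
\]
and there are an index $i^+$ and a point $z^+\in I_0$ with $\lim_{t\nearrow t_\star}\rho_{i^+}(z^+,t)=0$.
\item If $K\ge2$, then for each $i$ the functions $\mu_i$, $\nu^i$, and ${}^{(i)}\tau_j$, ${}^{(i)}\omega^j$ for all $j\ne i$, are bounded in $\mathcal R_i$. Moreover, $\partial_xw^i$ is bounded outside $\bigcup_k\mathcal R_k$.
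\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1]{CP16}, where $f_0$ is of class $C^{K,1}$ and $\vartheta_0$ may depend on its norm in that space.

\subsection{Some notation}

The letter $C$ denotes positive constants depending only on $a$ (with its eigenvectors), $\delta$ and an upper bound for $\sup|f_0'|$. We always take $\vartheta$ small in terms of such constants. Thus $|f|+|f'|+|w^i_0|\le C\vartheta$. The natural scale for $1/t_\star$ is
\[
 M=\max_i\sup_z\kappa_iw^i_0(z),\qquad 0\le M\le C\vartheta .
\]

\subsection{A reminder on the local theory}\label{sub:local}

We use the following classical facts; see \cite{Dou52}, \cite[Chapter~1]{LY85} and \cite[Section~4.2]{Hor97}. For compactly supported $C^K$ data $g$ with $|g|\le\delta/2$, the system in \eqref{eq:cp} has a $C^K$ solution with values in $B_\delta$ on a time interval whose length depends only on $a$, $\delta$ and an upper bound for $\sup|g'|$. A $C^1$ solution with values in $B_\delta$ is determined at $(x,t)$ by its data on $[x-\Lambda t,x+\Lambda t]$.

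Two consequences follow. First, $u=0$ and $(\rho_i,v^i)=(1,0)$ for $|x|\ge1+\Lambda t$. Secondly, if $t_\star<\infty$ and $|u|\le\delta/2$, then $\partial_xu$ is unbounded. This continuation principle is also used in \cite{CP16}.

\section{The first order quantities and the inverse density of characteristics}\label{sec:first}

\subsection{The evolution equations}

By the definition of $w^k$ and by \eqref{eq:cp},
\begin{equation}\label{eq:du}
 \partial_xu=\sum_kw^ke_k,\qquad L_iu=\sum_{k\ne i}(\lambda_i-\lambda_k)w^ke_k .
\end{equation}
Thus $\es i(u)\,\partial_{s_i}u=0$, and the pull-back of $\es i$ under $u$ is $v^i\,dz_i$. Taking exterior derivatives gives
\[
 \partial_{s_i}v^i=d\es i(\partial_{s_i}u,\partial_{z_i}u)=\rho_i\,d\es i(L_iu,\partial_xu).
\]
This is also valid when $u$ is only $C^1$. Indeed, pull-back commutes with $d$ in the sense of distributions, as one sees by mollifying $u$, and both $v^i$ and the right-hand side are continuous. Inserting \eqref{eq:du} here and in \eqref{eq:var}, we obtain
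\begin{equation}\label{eq:evol}
 L_i\rho_i=\rho_i\sum_kc^i_{ik}(u)\,w^k,\qquad
 L_iv^i=\rho_i\sum_{j\ne k}\Gamma^i_{jk}(u)\,w^jw^k ,
\end{equation}
where $\Gamma^i_{jk}=(\lambda_i-\lambda_j)\,d\es i(e_j,e_k)$. The second sum runs over all pairs of distinct indices: \emph{no squares occur}, because $d\es i$ is antisymmetric. All coefficients are $C^1$ functions of $u$.

\subsection{The initial data}

Let $m=\sum_i\int|w^i_0|\,dz$, which is positive since $f\not\equiv0$. We claim that
\begin{equation}\label{eq:mM}
 0<m\le CM .
\end{equation}
Since $\int f'\,dz=0$ and $f'=\sum_kw^k_0e_k(f)$,
\[
 \Bigl|\int w^i_0\,dz\Bigr|=\Bigl|\int\bigl(\es i(f)-\es i(0)\bigr)f'\,dz\Bigr|\le C\vartheta m .
\]
Therefore $\int|w_0^i|=2\int_{I_0}\max\{w^i_0,0\}-\int w^i_0\le4M/\kappa_i+C\vartheta m$. Summing over $i$ and absorbing the last term proves \eqref{eq:mM}.

\subsection{The bounds}

We begin with the interaction estimate.

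\begin{lemma}\label{lem:int}
We have $|u|\le CM$ on $\R\times[0,t_\star)$, and along every $i$th characteristic
\[
 \int_0^{t_\star}|w^k|\,dt\le CM\qquad(k\ne i).
\]
\end{lemma}

\begin{proof}
For $T<t_\star$, put $\phi_k(z)=\max_{0\le s\le T}|v^k(z,s)|$ and $\Phi(T)=\sum_k\int\phi_k\,dz$. Then $\Phi$ is finite and continuous, and $\Phi(0)=m$. Using $z_k$ as the parameter along an $i$th characteristic, we find
\begin{equation}\label{eq:cross}
 \int_0^T|w^k|\,dt\le\frac1\sigma\int\phi_k\,dz_k\le\frac\Phi\sigma\qquad(k\ne i).
\end{equation}
Since $dx\,dt=\rho_j\,dz_j\,ds_j$, it follows for $j\ne k$ that
\[
 \int_0^T\!\!\int_\R|w^jw^k|\,dx\,dt=\int_\R\int_0^T|v^j|\,|w^k|\,ds_j\,dz_j\le\frac{\Phi^2}\sigma .
\]
By \eqref{eq:evol}, $\phi_i(z)\le|w^i_0(z)|+C\sum_{j\ne k}\int_0^T|w^jw^k|\rho_i\,ds_i$, the integral being taken along $\mathcal C_i(z)$. Integrating in $z$ and summing over $i$ gives
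\[
 \Phi\le m+C\Phi^2 .
\]
As $0<m\le C\vartheta$, the value $\Phi=2m$ is excluded. Hence $\Phi<2m\le CM$ for all $T<t_\star$. The lemma follows from \eqref{eq:cross} and from $|u|\le C\sum_k\int|w^k|\,dx\le C\Phi$.
\end{proof}

We can now integrate \eqref{eq:evol} along a single characteristic.

\begin{lemma}\label{lem:point}
Let $t<\min\{t_\star,2/M\}$. At the point of $\mathcal C_i(z)$ at time $t$, with $w_0=w^i_0(z)$, we have
\begin{align}
 |v^i|+M\rho_i&\le C(|w_0|+M),\label{eq:a}\\
 |v^i-w_0|&\le C\vartheta(|w_0|+M),\label{eq:b}\\
 |\rho_i-1+\kappa_itw_0|&\le C\vartheta(1+t|w_0|).\label{eq:c}
\end{align}
Moreover,
\begin{equation}\label{eq:d}
 |\rho_i-1|\le\tfrac12\quad\text{and}\quad|w^i|\le C\vartheta\qquad\text{if }z\notin I_0\text{ or }t\le t_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $T<\min\{t_\star,2/M\}$, let $V(T)$ be the supremum of $\min\{|w^j|,|w^k|\}$ over $\R\times[0,T]$ and all $j\ne k$, with $V=0$ if $N=1$. It is continuous in $T$, and $V(0)\le C\vartheta$. Suppose that $V(T)\le\sqrt\vartheta$, and put $\eta=\vartheta+V(T)$. Then $|w^jw^k|\le\eta(|w^j|+|w^k|)$ for $j\ne k$ and $t\le T$.

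Along $\mathcal C_i(z)$, drop the index $i$, denote $L_i$ by a prime, and set $A=\sum_{k\ne i}|w^k|$. Lemma~\ref{lem:int} gives $|c^i_{ii}(u)+\kappa|\le CM$, so \eqref{eq:evol} yields
\begin{equation}\label{eq:ode}
 |v'|\le CA(|v|+\eta\rho),\qquad|\rho'+\kappa v|\le C(A\rho+M|v|).
\end{equation}
Since $M,\eta\le1$, the Lipschitz function $E=|v|+M\rho$ satisfies $E'\le C(A/M+M)E$. By Lemma~\ref{lem:int} and $MT\le2$,
\[
 \int_0^T\Bigl(\frac AM+M\Bigr)dt\le C .
\]
Gronwall's inequality therefore gives $E\le CE_0$, where $E_0=|w_0|+M\le C\vartheta$. This is \eqref{eq:a}. Inserting it in \eqref{eq:ode} and integrating, we get
\[
 |v-w_0|\le C(M+\eta)E_0\le C\eta E_0,\qquad\int_0^t|\rho'+\kappa v|\,ds\le CE_0 .
\]
As $tE_0\le2+t|w_0|$, it follows that
\[
 |\rho-1+\kappa tw_0|\le CE_0+C\eta tE_0\le C\eta(1+t|w_0|).
\]
So \eqref{eq:b} and \eqref{eq:c} hold with $\eta$ in place of $\vartheta$.

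If $z\notin I_0$ or $t\le t_0$, then $t|w_0|\le C\vartheta$. Hence $|\rho-1|\le C\eta\le\frac12$ and $|w^i|\le2E\le C\vartheta$, which is \eqref{eq:d}. The strips being disjoint for $t>t_0$, the bound \eqref{eq:d} applies at each point to all indices but at most one. Thus $V(T)\le C\vartheta<\sqrt\vartheta$. By continuity this holds for all admissible $T$. Consequently $\eta\le C\vartheta$, and the lemma is proved.
\end{proof}

\subsection{The inverse density of characteristics}

Choose $i$ and $z$ with $\kappa_iw^i_0(z)=M$. By \eqref{eq:c},
\[
 0<\rho_i(z,t)\le1-Mt+C\vartheta\qquad\text{for }t<\min\{t_\star,2/M\}.
\]
Hence $Mt_\star\le1+C\vartheta<2$, and Lemma~\ref{lem:point} holds for all $t<t_\star$. The bounds \eqref{eq:a} and \eqref{eq:d}, with the positivity of $\rho_i$, are statement (i) of Theorem~\ref{thm:main}.

By \eqref{eq:sep} and \eqref{eq:d}, the $w^k$ with $k\ne i$ are bounded in $\mathcal R_i$, and by \eqref{eq:evol} so is $L_i\rho_i$. Thus $\rho_i$ extends continuously to the compact set $I_0\times[0,t_\star]$. If none of these extensions had a zero, each $w^i=v^i/\rho_i$ would be bounded in $\mathcal R_i$, hence everywhere. Since $|u|\le CM\le\delta/2$, this would contradict the continuation principle. So there are $i^+$ and $z^+\in I_0$ with
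\[
 \lim_{t\nearrow t_\star}\rho_{i^+}(z^+,t)=0 .
\]
Put $\xi=\kappa_{i^+}t_\star w^{i^+}_0(z^+)\le Mt_\star$. In the limit, \eqref{eq:c} gives $|1-\xi|\le C\vartheta(1+|\xi|)$, whence $|1-\xi|\le C\vartheta$. Together with the upper bound above, this shows that
\begin{equation}\label{eq:life}
 |Mt_\star-1|\le C\vartheta .
\end{equation}
For $\vartheta$ small in terms of $\varepsilon$ we thus have $(1+\varepsilon)^{-3}\le Mt_\star\le(1-\varepsilon)^{-4}$. Since $W_0^+\min_i\kappa_i\le M\le W_0^+\max_i\kappa_i$, statement (ii) follows.

\begin{remark*}
Formula \eqref{eq:life} recovers H\"ormander's asymptotics for the lifespan. Also, $|1-\xi|\le C\vartheta$ gives $w^{i^+}_0(z^+)\ge M/C$. By \eqref{eq:b}, $v^{i^+}$ then has a positive lower bound along $\mathcal C_{i^+}(z^+)$, so $w^{i^+}\to+\infty$ there. This is John's blow-up.
\end{remark*}

\section{The second order quantities}\label{sec:second}

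\subsection{The evolution equations}

Let $K\ge2$, so that the columns $Z_k=(\rho_k,v^k)^{\mathsf T}$ are $C^1$. Fix $i$, and collect the quantities which are regular in $\mathcal R_i$ into
\[
 G=\bigl(u,(Z_j)_{j\ne i}\bigr).
\]
Since \eqref{eq:evol} contains no squares, it has the form $L_kZ_k=\rho_k(P_k+Q_kw^i)$ for every $k$. Here the columns $P_k,Q_k$ are $C^1$ functions of $u$ and of the $w^j=v^j/\rho_j$ with $j\ne i$, hence of $G$. As $\rho_i(P_k+Q_kw^i)=P_k\rho_i+Q_kv^i$, we obtain with \eqref{eq:bichar}
\begin{equation}\label{eq:lin}
 \partial_{s_i}Z_i=H_i(G)Z_i,\qquad\partial_{y_i}Z_j=H_j(G)Z_i\quad(j\ne i).
\end{equation}
The $H_k$ are $2\times2$ matrix functions determined by $a$, of class $C^1$ on the set where $u\in B_{2\delta}$ and all $\rho_j>0$.

We have to bound $\partial_{z_i}Z_i=(\mu_i,\nu^i)^{\mathsf T}$ and
\[
 \Omega_j=\partial_{y_j}Z_j=\bigl({}^{(i)}\tau_j,{}^{(i)}\omega^j\bigr)^{\mathsf T}\qquad(j\ne i).
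\]
The right-hand sides in \eqref{eq:lin} are $C^1$. By Schwarz's theorem, we may therefore differentiate the first equation in $z_i$ and the second in $y_j$, and exchange the derivatives on the left. Using \eqref{eq:bichar} and $Z_i=\rho_i(1,w^i)^{\mathsf T}$, we find
\begin{align}
 L_i(\partial_{z_i}Z_i)&=H_i\,\partial_{z_i}Z_i+dH_i(\partial_{z_i}G)\,Z_i,\label{eq:second1}\\
 L_j\Omega_j&=-\rho_j\bigl(dH_j(L_iG)+H_jH_i\bigr)\begin{pmatrix}1\\w^i\end{pmatrix}.\label{eq:second2}
\end{align}
The singular quantity $w^i$ enters \eqref{eq:second2} only to the first power, and by Lemma~\ref{lem:int} its integral along a $j$th characteristic is small.

\subsection{The bounds}

Put $T=t_\star-\vartheta$. On $\R\times[0,T]$, all the quantities in statement (iii), for all choices of indices, are continuous and compactly supported. They are therefore bounded there by some $D<\infty$.

Now let $p=(\bar x,\bar t)$ with $T<\bar t<t_\star$, and consider the compact triangle
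\[
 \Delta=\bigl\{(x,t):T\le t\le\bar t,\ |x-\bar x|\le\Lambda(\bar t-t)\bigr\}.
\]
A characteristic of any family, followed backwards from a point of $\Delta$, stays in $\Delta$ until it reaches the base $t=T$. The base has length at most $2\Lambda\vartheta$. By \eqref{eq:sep}, the strips at time $T$ are at least $\sigma T-2$ apart, and this exceeds $2\Lambda\vartheta$ because $t_\star\ge1/(C\vartheta)$ by \eqref{eq:life}. Hence the base, and with it $\Delta$, meets at most one strip.

Choose $i$ such that $\Delta$ meets no $\mathcal R_j$ with $j\ne i$. If $p$ lies in a strip, then $i$ is the index of that strip. By \eqref{eq:a} and \eqref{eq:d}, we have $\frac12\le\rho_j\le\frac32$ and $|v^j|\le1$ in $\Delta$ for $j\ne i$. So $G$ ranges in a fixed compact set, and $|H_k|+|dH_k|\le C$ in $\Delta$.

Let $q=\max_{j\ne i}\max_\Delta|\Omega_j|$, which is finite (and zero if $N=1$). By \eqref{eq:du} and \eqref{eq:bichar}, $|L_iG|\le C(1+q)$ in $\Delta$. Thus \eqref{eq:second2} gives
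\[
 |L_j\Omega_j|\le C(1+q)(1+|w^i|)\qquad\text{in }\Delta .
\]
We integrate this along $j$th characteristics from the base. The time elapsed is at most $\vartheta$, and $\int|w^i|\,dt\le CM\le C\vartheta$ by Lemma~\ref{lem:int}. Hence
\[
 q\le2D+C\vartheta(1+q).
\]
The constant $C$ does not depend on $D$ or $p$, so $q\le4D+1$ for small $\vartheta$. This bounds ${}^{(i)}\tau_j$ and ${}^{(i)}\omega^j$ in $\Delta$.

From here on, ``bounded'' means bounded in $\Delta$ independently of $p$. By \eqref{eq:du}, \eqref{eq:bichar} and \eqref{eq:lin},
\[
 \partial_{z_i}u=v^ie_i+\rho_i\sum_{j\ne i}w^je_j,\qquad
 \partial_{z_i}Z_j=H_jZ_i+\frac{\rho_i}{\rho_j}\Omega_j .
\]
Since $Z_i$ is bounded by statement (i), so is $\partial_{z_i}G$. Then \eqref{eq:second1} is a linear ordinary differential equation with bounded coefficients and bounded data on the base. By Gronwall's inequality, $\partial_{z_i}Z_i=(\mu_i,\nu^i)^{\mathsf T}$ is bounded.

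Finally, if $p$ lies in no strip, then $\rho_k\ge\frac12$ at $p$ for every $k$, by \eqref{eq:d}. All the $Z_k$ and $\partial_{z_i}Z_k$ being bounded, we conclude that
\[
 \partial_xw^k=\frac1{\rho_i}\,\partial_{z_i}\Bigl(\frac{v^k}{\rho_k}\Bigr)
\]
is bounded at $p$ for every $k$. As $p$ was arbitrary, this proves statement (iii) and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{ACG25}

\bibitem[ACG25]{ACG25}
J.~Anderson, S.~Chaturvedi and C.~Graham, \emph{Shock formation in 1D conservation laws I: Inviscid structure}, arXiv:2506.17148.

\bibitem[ACY20]{ACY20}
X.~An, H.~Chen and S.~Yin, \emph{Low regularity ill-posedness for elastic waves driven by shock formation}, arXiv:2003.03195.

\bibitem[Ali95]{Ali95}
S.~Alinhac, \emph{Blowup for nonlinear hyperbolic equations}, Birkh\"auser, Boston, 1995.

\bibitem[CP16]{CP16}
D.~Christodoulou and D.~R.~Perez, \emph{On the formation of shocks of electromagnetic plane waves in non-linear crystals}, J. Math. Phys. \textbf{57} (2016), 081506; arXiv:1505.04101.

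\bibitem[Dai08]{Dai08}
W.-R.~Dai, \emph{Lifespan of classical solutions to quasi-linear hyperbolic systems with small BV normal initial data}, arXiv:0810.3810.

\bibitem[Dou52]{Dou52}
A.~Douglis, \emph{Some existence theorems for hyperbolic systems of partial differential equations in two independent variables}, Comm. Pure Appl. Math. \textbf{5} (1952), 119--154.

\bibitem[DY22]{DY22}
M.~Ding and H.~Yin, \emph{Formation and construction of a shock wave for one dimensional $n\times n$ strictly hyperbolic conservation laws with small smooth initial data}, arXiv:2212.05460.

\bibitem[Gli65]{Gli65}
J.~Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. \textbf{18} (1965), 697--715.

\bibitem[H\"or87]{Hor87}
L.~H\"ormander, \emph{The lifespan of classical solutions of non-linear hyperbolic equations}, Lecture Notes in Math. 1256, Springer, Berlin, 1987, 214--280.

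\bibitem[H\"or97]{Hor97}
L.~H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Math\'ematiques \& Applications 26, Springer, Berlin, 1997.

\bibitem[Joh74]{Joh74}
F.~John, \emph{Formation of singularities in one-dimensional nonlinear wave propagation}, Comm. Pure Appl. Math. \textbf{27} (1974), 377--405.

\bibitem[LY85]{LY85}
T.-T.~Li and W.-C.~Yu, \emph{Boundary value problems for quasilinear hyperbolic systems}, Duke University Mathematics Series V, 1985.

\bibitem[Sch85]{Sch85}
M.~Schatzman, \emph{Continuous Glimm functionals and uniqueness of solutions of the Riemann problem}, Indiana Univ. Math. J. \textbf{34} (1985), 533--589.

\bibitem[Zho04]{Zho04}
Y.~Zhou, \emph{Global classical solutions to quasilinear hyperbolic systems with weak linear degeneracy}, Chinese Ann. Math. Ser. B \textbf{25} (2004), 37--56.

\end{thebibliography}

\end{document}
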